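\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmNoNumber}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{cnv}[thm]{Convention}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tr}{\mathrm{T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\GL}{GL}
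\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\prof}{profit}

\begin{document}
\title[Symbolic blowups of nullcones]{On the symbolic blowups of the natural nullcones\\ and the varieties of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The natural nullcone of the symplectic group is strongly $F$-regular, and so are the varieties of complexes, which include the components of the natural nullcone of the general linear group. Pandey, Tarasova, and Walther asked whether the symbolic Rees algebras and the symbolic associated graded algebras of the defining ideals are Noetherian. We show that they are, over every field, and we give explicit generators. We prove moreover that these algebras are strongly $F$-regular in positive characteristic and have rational singularities in characteristic zero. For the two nullcone ideals, the symbolic and ordinary powers coincide.

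The results hold for every prime ideal given by rank conditions on the members of a chain of generic matrices and on the products of adjacent members, with or without a symplectic form at one end. This covers the varieties of complexes of any length, and all symplectic determinantal varieties.
\end{abstract}
\maketitle

\section{Introduction}

When a group acts linearly on a polynomial ring $S$ over a field $\KK$, the homogeneous invariants of positive degree generate the \emph{nullcone ideal} of the action. For the natural actions of the symplectic and general linear groups, the singularities defined by this ideal are well understood. The purpose of this paper is to determine its symbolic powers, and the singularities of the algebras that they form.

Let $Y$ be a $2t\times n$ matrix of indeterminates and $\Omega$ the matrix of the standard symplectic form. The natural action of $\Sp_{2t}$ on $\KK[Y]$ has nullcone ideal
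\[
\fP(Y):=(Y^\tr\Omega Y).
\]
The \emph{symplectic nullcone} $\KK[Y]/\fP(Y)$ is a Cohen--Macaulay domain by \cite{HJPS}. Its strong $F$-regularity was proved by Pandey, Tarasova, and Walther \cite[Theorem 3.6]{PTW} and by L\H{o}rincz \cite[Proposition 4.7]{Lo2}.

Next, let $Y$ and $Z$ be matrices of indeterminates of sizes $m\times t$ and $t\times n$. The natural action of $\GL_t$ on $\KK[Y,Z]$ has nullcone ideal $(YZ)$. Its minimal primes are among the ideals
\[
\fp_{r,s}:=I_{r+1}(Y)+I_{s+1}(Z)+(YZ),\qquad r+s\le t,
\]
of the \emph{varieties of complexes} of Buchsbaum and Eisenbud \cite{BE}; see \cite{DS} for their standard monomial theory. These varieties are strongly $F$-regular \cite[Corollary 4.2]{Lo1} and compatibly $F$-split \cite{KR}. Both facts are proved again in \cite[\S5]{PTW} by means of a special monomial order.

For a radical ideal $\fa$ of $S$, the \emph{symbolic Rees algebra} and the \emph{symbolic associated graded algebra} are
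\[
\calR^S(\fa):=\bigoplus_{k\ge0}\fa^{(k)}T^k\qquad\text{and}\qquad G^S(\fa):=\bigoplus_{k\ge0}\fa^{(k)}/\fa^{(k+1)}.
\]
The ring $S/\fa$ is a direct summand of $G^S(\fa)$, so the $F$-regularity of the latter implies that of the former. In general, however, these algebras need not even be Noetherian. Sections 3 and 5 of \cite{PTW} close by noting that they are $F$-split for $\fP(Y)$ and for $\fp_{r,s}$, and by asking whether they are Noetherian. We answer both questions, and extend the $F$-regularity theorems to the full algebras.

\begin{thmNoNumber}[Theorems \ref{thm:powers}, \ref{thm:Freg}, Corollary \ref{cor:nullcones}]
Let $\KK$ be any field.
\begin{enumerate}[\quad\rm(1)]
\item For each $k\ge1$, we have $\fP(Y)^{(k)}=\fP(Y)^k$ and $(YZ)^{(k)}=(YZ)^k$, while
\[
\fp_{r,s}^{(k)}=\sum_{a+b+c=k}I_{r+1}(Y)^{(a)}\,I_{s+1}(Z)^{(b)}\,(YZ)^c.
\]
\item For $\fa=\fP(Y)$ and for $\fa=\fp_{r,s}$, the algebras $\calR^S(\fa)$ and $G^S(\fa)$ are Noetherian. They are strongly $F$-regular if $\KK$ is $F$-finite of positive characteristic, and they have rational singularities if $\KK$ has characteristic zero.
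\end{enumerate}
\end{thmNoNumber}

The two groups are treated by a single argument, which applies to a much larger family. Let $X_1,\dots,X_N$ be matrices of indeterminates for which the products $X_iX_{i+1}$ are defined. Given non-negative integers $r_i$ and $u_i$, consider
\begin{equation}\label{eq:ideal}
\fa:=\sum_{i=1}^N I_{r_i+1}(X_i)+\sum_{i=1}^{N-1}I_{u_i+1}(X_iX_{i+1})+\Pf_{2u_N+2}(X_N\Omega X_N^\tr),
\end{equation}
where the Pfaffian summand may be present or absent.

\begin{thmNoNumber}[Theorems \ref{thm:powers}, \ref{thm:Freg}]
Let $\fa$ be as in \eqref{eq:ideal}, over any field $\KK$.
\begin{enumerate}[\quad\rm(1)]
\item The ideal $\fa$ is radical, and $\calR^S(\fa)$ is generated over $S$ by
\[
I_{r_i+j}(X_i)T^j,\qquad I_{u_i+j}(X_iX_{i+1})T^j,\qquad \Pf_{2u_N+2j}(X_N\Omega X_N^\tr)T^j\qquad(j\ge1),
\]
the last family occurring only if the Pfaffian summand does.
\item For the lexicographic order, $\ini(\fa)$ is squarefree and $\ini(\fa^{(k)})=\ini(\fa)^{(k)}$ for all $k$.
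\item If $\KK$ is $F$-finite of positive characteristic, then $\calR^S(\fa)$ is strongly $F$-regular and $G^S(\fa)$ is $F$-pure. The algebra $G^S(\fa)$ is strongly $F$-regular precisely when $\fa$ is prime, and it is then Gorenstein.
\end{enumerate}
\end{thmNoNumber}

The family \eqref{eq:ideal} contains the ideals of the varieties of complexes of any length, and of all orbit closures of $\GL_m\times\GL_t\times\GL_n$ on pairs $(Y,Z)$. It also contains the ideals $I_{r+1}(Y)+\Pf_{2u+2}(Y^\tr\Omega Y)$ of all orbit closures of $\Sp_{2t}\times\GL_n$, the \emph{symplectic determinantal varieties}. L\H{o}rincz \cite[\S4]{Lo2} proved that these equations generate the ideals, and that the varieties are normal, with rational singularities in characteristic zero. He obtained strong $F$-regularity when $u=0$, when $r=2u$, and when $r=n\le t$. The degree zero part of assertion (3) gives it in all cases. Without the Pfaffian summand, the primes in our family define type A quiver loci, so their equations and their compatible splitting are known \cite{LM,KR}; there, our contribution concerns the higher symbolic powers.

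For the minors of a single generic matrix, the theorem is known: see \cite{DEP} and \cite[\S10]{BV} for (1), \cite{BC,Su} for (2), and \cite[\S6]{DMN} for (3). For mixed ladder determinantal ideals, \cite{DMNSV} shows that $\calR^S$ is strongly $F$-regular and that $G^S$ is $F$-pure.

To find the symbolic powers we follow the strategy of Sullivant \cite{Su}, which traps $\ini(\fa^{(k)})$ between the lead terms of known elements and a symbolic power of a squarefree monomial ideal. The main point is that the two bounds meet. We deduce this from duality for network flows, as in Frank's proof \cite{Fr} of the Greene--Kleitman theorem; the network traverses adjacent matrices in opposite directions. The resulting control of all the symbolic powers then supplies the Frobenius splittings needed in \S\ref{sec:Freg}.

\section{Testing symbolic blowups for $F$-regularity}

We collect here the tools from positive characteristic that are used later.

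\begin{cnv}
Throughout, $S$ is a standard graded polynomial ring over $\KK$, with homogeneous maximal ideal $\fm$. We write $\bx$ for the product of all the variables, and $\bx_F$ for the product of those in a set $F$. For a radical ideal $\fa$, the ideal $\fa^{(k)}$ is the intersection of the ideals $\fp^kS_\fp\cap S$ over the minimal primes $\fp$ of $\fa$. For $k\le0$ we set $\fa^{(k)}=S$.
\end{cnv}

Let $\KK$ be $F$-finite of characteristic $p$, and let $q=p^e$ with $e\ge1$. An additive map $\psi$ from a $\KK$-algebra to itself is \emph{$q^{-1}$-linear} if $\psi(a^qb)=a\psi(b)$ for all $a,b$. A \emph{Frobenius splitting} is a $p^{-1}$-linear map with $\psi(1)=1$.

\begin{thm}[{\cite[Theorems 3.1, 3.3]{HH}}]\label{thm:HH}
Let $R$ be an $F$-finite Noetherian domain. Suppose that $R_c$ is regular and that $\psi(c)=1$, for some $c\in R$ and some $q^{-1}$-linear map $\psi\colon R\to R$. Then $R$ is strongly $F$-regular. Strongly $F$-regular rings are normal and Cohen--Macaulay, and their direct summands are strongly $F$-regular.
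\end{thm}

Fix a Frobenius splitting $\sigma$ of $\KK$. Define a $p^{-1}$-linear map $\Phi\colon S\to S$ by sending $\xi\,\bx^{p-1}\mu^p$ to $\sigma(\xi)\mu$, for $\xi\in\KK$ and $\mu$ a monomial, and sending all other terms to zero. The following properties can be read off from the definition. The last one, for any monomial order, is an observation of Knutson \cite{Kn}.
\begin{itemize}
\item We have $a\in\fm^{[q]}$ if and only if $\Phi^e(aS)\subseteq\fm$.
\item If $a\notin\fm^{[q]}$ is homogeneous, then $\Phi^e(ab)=1$ for some term $b$.
\item If $a$ has lead term $\bx^{p-1}\mu^p$, then $\Phi(a)$ has lead term $\mu$.
\end{itemize}

The next lemma underlies the criterion for symbolic $F$-splitting in \cite[Corollary 5.10]{DMN}.

\begin{lem}\label{lem:pigeon}
Let $\fp\subseteq S$ be a prime of height $h$, and let $g\in\fp^{(h(q-1))}$. Then
\[
\Phi^e\big(g\,\fp^{(j)}\big)\subseteq\fp^{(\lceil j/q\rceil)}\qquad\text{for all }j\in\ZZ.
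\]
\end{lem}

\begin{proof}
We may assume that $k:=\lceil j/q\rceil$ is positive. The map $\Phi^e$ extends to $S_\fp$, whose maximal ideal has $h$ generators. A monomial in these generators of degree greater than $h(q-1)+q(k-1)$ is divisible by the $q$-th power of a monomial of degree $k$. Hence $g\,\fp^{(j)}\subseteq(\fp^kS_\fp)^{[q]}$, and $\Phi^e$ maps this ideal into $\fp^kS_\fp$.
\end{proof}

\section{The symbolic Rees algebra is Noetherian}

In this section $\KK$ is an arbitrary field.

\subsection{Generalities}
Fix positive integers $d_0,\dots,d_N$. Let $X_i=(x^i_{a,b})$ be a $d_{i-1}\times d_i$ matrix of indeterminates, and set $S:=\KK[X_1,\dots,X_N]$. We treat two cases together. In the \emph{linear case}, the \emph{nodes} are the indices $1,\dots,N-1$. In the \emph{symplectic case}, $N$ is a node as well, $d_N=2t$, and $\Omega$ is block diagonal with $t$ blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This differs from the form in \cite{PTW} only by a reordering of the basis. For a node $i$, put
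\[
P_{i,c}:=\begin{cases}I_c(X_iX_{i+1})&\text{if }i<N,\\ \Pf_{2c}(X_N\Omega X_N^\tr)&\text{if }i=N.\end{cases}
\]
Ideals of minors or Pfaffians of size at most zero are taken to be $S$.

By \emph{rank data} we mean non-negative integers $r_1,\dots,r_N$, together with a non-negative integer $u_i$ for each node $i$. Fix rank data, and let $\fa$ be the ideal \eqref{eq:ideal}. Let $\bigoplus_{k\ge0}J_kT^k$ be the $S$-subalgebra of $S[T]$ generated by the sets
\[
I_{r_i+j}(X_i)T^j\qquad\text{and}\qquad P_{i,u_i+j}T^j\qquad\text{for }j\ge1,
\]
and put $J_k=S$ for $k<0$. This algebra is finitely generated. We have $J_1=\fa$, and $J_{k+1}\subseteq J_k$ and $J_kJ_l\subseteq J_{k+l}$ for all $k,l$.

\begin{lem}\label{lem:easy}
With $\fb:=\sqrt{\fa}$, we have $J_k\subseteq\fb^{(k)}$ for all $k$.
\end{lem}

\begin{proof}
Let $\fp$ be a minimal prime of $\fa$. Over $S_\fp$, a matrix of rank at most $r$ modulo $\fp$ is equivalent to the block sum of an identity matrix of size at most $r$ and a matrix with entries in $\fp S_\fp$. So its minors of size $r+j$ lie in $\fp^jS_\fp$. Similarly, an alternating matrix of rank at most $2u$ modulo $\fp$ is congruent to the block sum of an alternating matrix of size at most $2u$ and one with entries in $\fp S_\fp$. So its Pfaffians of size $2u+2j$ lie in $\fp^jS_\fp$.
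\end{proof}

\subsection{Constructing the initial ideals}
Order the variables so that $x^i_{a,b}>x^{i'}_{a',b'}$ when $(i,a,b)$ lexicographically precedes $(i',a',b')$. We use the induced lexicographic monomial order, and write $\ini(f)$ for the initial monomial of $f$.

A \emph{diagonal} of $X_i$ is a possibly empty set of entries whose row and column indices both increase strictly. For a set $F$ of variables, let $\lambda^F_i(a,b)$ be the largest size of a diagonal contained in $F$ and in the first $a$ rows and $b$ columns of $X_i$. We call $F$ a \emph{face} if $\lambda=\lambda^F$ satisfies
\begin{align}
\lambda_i(d_{i-1},d_i)&\le r_i&&\text{for }1\le i\le N,\label{eq:H1}\\
\lambda_i(d_{i-1},\ell)+\lambda_{i+1}(\ell,d_{i+1})&\le \ell+u_i&&\text{for }1\le i<N,\ 1\le \ell\le d_i,\label{eq:H2}\\
\lambda_N(d_{N-1},2\ell)&\le \ell+u_N&&\text{for }1\le \ell\le t\text{, in the symplectic case.}\label{eq:H3}
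\end{align}
The faces form a simplicial complex. The symbolic powers of its Stanley--Reisner ideal are
\[
M_k:=\bigcap_{F\text{ a face}}(x\mid x\notin F)^k.
\]

A \emph{bounding function} is a family of maps $\lambda_i\colon\{0,\dots,d_{i-1}\}\times\{0,\dots,d_i\}\to\ZZ$ that vanish when either argument is zero, are non-decreasing in each argument, and satisfy \eqref{eq:H1}--\eqref{eq:H3}. For such a family, the set
\[
F(\lambda):=\{x^i_{a,b}\mid \lambda_i(a,b)>\lambda_i(a-1,b-1)\}
\]
is a face. Indeed, $\lambda_i$ increases strictly along each diagonal in $F(\lambda)$, so that $\lambda^{F(\lambda)}\le\lambda$.

Our goal is the equality $\ini(J_k)=M_k$. An example shows what is involved.

\begin{exa}
Take the symplectic case with $N=1$, a $4\times4$ matrix $X_1$, and $r_1=4$, $u_1=0$. Then $\fa$ is a symplectic nullcone ideal of height $5$, and $J_k=\fa^k$. A face is a set with no diagonal of size three, and no diagonal of size two in the first two columns. Consider the arrays
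\[
\begin{pmatrix}\bullet&\bullet&\bullet&\bullet\\ \bullet&\circ&\bullet&\bullet\\ \bullet&\circ&\bullet&\circ\\ \bullet&\circ&\bullet&\circ\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}C&D&\cdot&\cdot\\ B&C&D&\cdot\\ A&B&C&D\\ \cdot&A&B&C\end{pmatrix}.
\]
The solid dots form a face that misses five variables, so $\bx\notin M_6$. By Lemma \ref{lem:lift} below, the diagonals $A$, $B$, $D$ give monomials in $\ini(\fa)$, and $C$ gives a monomial in $\ini(\fa^2)$. Hence $\bx\in\ini(\fa^5)$. We shall see that every monomial has an optimal factorization of this kind.
\end{exa}

The proof of the next lemma uses the block matrix of Zelevinsky \cite{Ze}, and relations of the kind that occur in symplectic standard monomial theory \cite{DC}.

\begin{lem}\label{lem:lift}
Let $D$ be a diagonal of $X_i$ of size $a$.
\begin{enumerate}[\quad\rm(1)]
\item The monomial $\bx_D$ is the initial monomial of a minor of $X_i$ of size $a$.
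\item Let $i<N$ and $1\le\ell\le d_i$. Suppose that $D$ lies in the first $\ell$ columns, and that $D'$ is a diagonal of size $b$ in the first $\ell$ rows of $X_{i+1}$. Then $\bx_D\bx_{D'}$ is the initial monomial of a homogeneous element of $I_a(X_i)I_b(X_{i+1})\cap P_{i,a+b-\ell}$.
\item In the symplectic case, let $i=N$ and $1\le\ell\le t$. If $D$ lies in the first $2\ell$ columns, then $\bx_D$ is the initial monomial of a homogeneous element of $I_a(X_N)\cap P_{N,a-\ell}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ and $A$ be the sets of rows and columns of $D$, and write $[R|A]_i$ for the corresponding minor of $X_i$. Its initial monomial is $\bx_D$, which proves (1). If $A'\ne A$ is obtained from $A$ by replacing some elements with elements larger than all those of $A$, then $\ini[R|A']_i<\ini[R|A]_i$, as one sees by comparing the diagonals entry by entry. The same holds for rows.

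For (2), let $B$ and $C$ be the sets of rows and columns of $D'$. Set $A^+:=A\cup\{\ell+1,\dots,d_i\}$ and $B^+:=B\cup\{\ell+1,\dots,d_i\}$. Let $g$ be the minor of
\[
\begin{pmatrix}0&X_i\\ X_{i+1}&\II_{d_i}\end{pmatrix}
\]
that uses the rows $R$ of the top blocks, the rows $B^+$ of the bottom blocks, the columns $C$ of the left blocks, and the columns $A^+$ of the right blocks. Its size is $d_i+a+b-\ell$. The matrix is equivalent over $S$ to the block sum of $-X_iX_{i+1}$ and $\II_{d_i}$, so $g\in P_{i,a+b-\ell}$. Laplace expansion gives
\[
g=\sum\pm[R|A']_i\,[B'|C]_{i+1},
\]
summed over the $A'\subseteq A^+$ and $B'\subseteq B^+$ of sizes $a$ and $b$ with $A^+\smallsetminus A'=B^+\smallsetminus B'$. Thus $g\in I_a(X_i)I_b(X_{i+1})$. The pair $(A,B)$ occurs in the sum, and by the first paragraph it provides the initial monomial.

For (3), work in the exterior algebra of $S^{2t}$, with basis vectors $e_1,\dots,e_{2t}$. The elements $\pi_j:=e_{2j-1}\wedge e_{2j}$ are central and have square zero. Let $\omega_c$ be their $c$-th elementary symmetric function. The matrix $X_N$ induces an algebra map $\chi\colon\bigwedge S^{2t}\to\bigwedge S^{d_{N-1}}$. The coordinates of $\chi(\omega_c)$ are the Pfaffians of $X_N\Omega X_N^\tr$ of size $2c$. Indeed, this is an identity over $\ZZ$, and over $\mathbb{Q}$ it follows from $\omega_c=\omega_1^c/c!$.

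Let $U$ be the set of $j\le\ell$ for which both $2j-1$ and $2j$ lie in $A$, and $W$ the set of $j\le\ell$ for which neither does. Then $|U|-|W|=a-\ell$. Write $e_A=\pm\eta\prod_{j\in U}\pi_j$, where $\eta$ is the product of the remaining basis vectors indexed by $A$. Since $\eta\pi_j=0$ for all $j\le\ell$ outside $U\cup W$, we have
\[
\eta\prod_{j\in U\text{ or }j>\ell}(1+\pi_j)\ =\ \eta\prod_{j\in W}(1-\pi_j)\cdot\sum_{c\ge0}\omega_c.
\]
Let $\zeta$ be the component of degree $a$ of this element, and $g$ the coordinate of $\chi(\zeta)$ indexed by $R$. On the right, only the $\omega_c$ with $c\ge|U|-|W|$ contribute to $\zeta$, so $g\in P_{N,a-\ell}$. On the left, $\zeta$ is a signed sum of distinct elements $e_{A'}$ with $A'\subseteq A\cup\{2\ell+1,\dots,2t\}$, one of which is $e_A$. Hence $g=\sum\pm[R|A']_N$ lies in $I_a(X_N)$ and has initial monomial $\bx_D$.
\end{proof}

\subsection{The upper bound}

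\begin{lem}\label{lem:point}
If $0\ne f\in\sqrt{\fa}$, then the set of variables dividing $\ini(f)$ is not a face.
\end{lem}

\begin{proof}
Suppose that this set $F$ is a face. We construct a zero of $\fa$, over an extension field, at which $f$ does not vanish.

Given finitely many pairs of monomials $\mu>\mu'$, there are integer weights on the variables for which each $\mu$ has \emph{smaller} weight than $\mu'$; negate the weights of \cite[Lemma 3.1.1]{HeHi}. So we may choose weights such that $\ini(f)$ is the unique monomial of $f$ of least weight, and such that the weights $w_{a,b}$ of the entries of each matrix satisfy
\[
w_{a,b}<w_{a+1,b},\qquad w_{a,b}<w_{a,b+1},\qquad w_{a,b}+w_{a+1,b+1}<w_{a,b+1}+w_{a+1,b}.
\]
It suffices to find a zero of $\fa$ over a field of Laurent series in $\tau$ such that the valuation of each coordinate is at least its weight, with equality for the coordinates in $F$. At such a point, the lead term of $f$ has smaller valuation than every other term.

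\textbf{Part 1: layers.} The $j$-th \emph{layer} of $X_i$ consists of those entries $x\in F$ of $X_i$ for which the longest diagonal in $F$ ending at $x$ has size $j$. We consider only non-empty layers. At most $\lambda_i^F(a,b)$ layers meet the submatrix formed by the first $a$ rows and $b$ columns. We claim that for each layer $L$ there are strictly increasing integer sequences $(\alpha_a)$ and $(\beta_b)$ with
\begin{equation}\label{eq:monge}
\alpha_a+\beta_b\ge w_{a,b}\quad\text{for all }a,b,\qquad\text{with equality if }x^i_{a,b}\in L.
\end{equation}

Since $L$ contains no diagonal of size two, it lies on a path from the lower left to the upper right corner of $X_i$, with unit steps up or to the right. Each step enters a new row or column, so we can solve $\alpha_a+\beta_b=w_{a,b}$ along the path. If the path passes between the rows $a$ and $a+1$ in column $b(a)$, then
\[
\alpha_{a+1}-\alpha_a=w_{a+1,b(a)}-w_{a,b(a)}>0.
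\]
Likewise $\beta$ is strictly increasing. Now fix a column $b$ and a position $(a_0,b)$ on the path. We have $b(a)\ge b$ for $a<a_0$, and $b(a)\le b$ for $a\ge a_0$. The difference $w_{a+1,b}-w_{a,b}$ decreases with $b$. Hence $\alpha_a+\beta_b-w_{a,b}$ is non-increasing in $a$ up to $a_0$, where it vanishes, and non-decreasing afterwards. This proves \eqref{eq:monge}.

We attach to each layer $L$ a column vector $y_L$ and a row vector $z_L$ over $\KK((\tau))$ such that
\begin{equation}\label{eq:vectors}
\val(y_L)_a\ge\alpha_a\quad\text{and}\quad\val(z_L)_b\ge\beta_b,
\end{equation}
with equality for the rows $a$ and the columns $b$ that meet $L$. Start with $y_L=(\tau^{\alpha_a})_a$ and $z_L=(\tau^{\beta_b})_b$.

\textbf{Part 2: orthogonality.} We now modify these vectors, one node at a time. The vectors \emph{at the node $i$} are the $z_L$ for the layers of $X_i$ and, if $i<N$, the $y_L$ for the layers of $X_{i+1}$. No vector is at two nodes. The \emph{position} of $z_L$ is the first column meeting $L$, and that of $y_L$ is the first row meeting $L$.

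If $i<N$, let $\langle\ ,\ \rangle$ be the dot product and put $j^-=j^+=j$. If $i=N$, let it be the symplectic form and put $j^-=2j-1$ and $j^+=2j$. In both cases $\langle e_{l^-},e_{j^+}\rangle=\delta_{l,j}$, and for $l<j$ we have $\langle e_{l^-},e_{j^-}\rangle=0$ and $l^+<j^-$.

By \eqref{eq:H2} and \eqref{eq:H3}, for each $\ell\ge0$ at most $\ell+u_i$ vectors at the node have position at most $\ell^+$. List the vectors by increasing position. Leave the first $u_i$ of them unchanged, and call the others, if any, $v_1,v_2,\dots$. Then $v_j$ has position greater than $(j-1)^+$, that is, at least $j^-$. Writing $v_j=(\tau^{\gamma_b})_b$, we replace it by $\tau^{\gamma_{j^-}}\bar v_j$, where
\[
\bar v_j:=\sum_{b\ge j^-}\tau^{\gamma_b-\gamma_{j^-}}e_b+\sum_{l<j}\xi_l\,e_{l^+}.
\]
Here the $\xi_l\in\tau\KK[[\tau]]$ are chosen so that $\langle\bar v_l,\bar v_j\rangle=0$ for all $l<j$. This is possible by induction on $j$: since $\bar v_l\equiv e_{l^-}$ modulo $\tau$, the linear system for the $\xi_l$ has matrix congruent to the identity and right-hand side congruent to zero. The entries of $v_j$ with index at least $j^-$ are unchanged. Each new entry with index $b<j^-$ has valuation greater than $\gamma_{j^-}>\gamma_b$. So \eqref{eq:vectors} and its equality conditions persist.

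\textbf{Part 3: the point.} Take an indeterminate $s_L$ for each layer, and define matrices over $\KK(\{s_L\})((\tau))$ by
\[
\Xi_i:=\sum_{L\text{ a layer of }X_i}s_L\,y_Lz_L.
\]
By \eqref{eq:H1}, we have $\rank\Xi_i\le r_i$. The product $\Xi_i\Xi_{i+1}$ factors through the matrix $(z_Ly_{L'})_{L,L'}$. By Part 2, that matrix vanishes outside a total of $u_i$ rows and columns, so its rank is at most $u_i$. In the symplectic case, $\Xi_N\Omega\Xi_N^\tr$ factors through $(\langle z_L,z_{L'}\rangle)_{L,L'}$, which vanishes outside $u_N$ rows and $u_N$ columns, and so has rank at most $2u_N$. Thus $(\Xi_i)$ is a zero of $\fa$. Its coordinates have the required valuations by \eqref{eq:monge} and \eqref{eq:vectors}, since the $s_L$ rule out cancellation.
\end{proof}

\begin{cor}\label{cor:upper}
With $\fb:=\sqrt\fa$, we have $\ini(\fb^{(k)})\subseteq M_k$ for all $k\ge1$.
\end{cor}

\begin{proof}
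Let $f\in\fb^{(k)}$ have initial monomial $\prod_x x^{\gamma_x}$, and suppose that $\sum_{x\notin F}\gamma_x<k$ for some face $F$. The divided power differential operator
\[
\partial:=\prod_{x\notin F}\frac{1}{\gamma_x!}\frac{\partial^{\gamma_x}}{\partial x^{\gamma_x}}
\]
is defined in every characteristic and has order less than $k$. It maps $\fp^kS_\fp$ into $\fp S_\fp$ for each prime $\fp$, so $\partial f\in\fb$. But $\partial f$ has initial monomial $\prod_{x\in F}x^{\gamma_x}$, contrary to Lemma \ref{lem:point}.
\end{proof}

\subsection{The lower bound}

The following factorization is the key step of the section.

\begin{lem}\label{lem:flow}
We have $M_k\subseteq\ini(J_k)$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $\mu=\prod_xx^{\gamma_x}$ be a monomial in $M_k$.

\textbf{Part 1: the network.} Take a vertex $(i,a,b)$ for each variable $x^i_{a,b}$, and one more vertex $o$. When $ab=0$, the symbol $(i,a,b)$ stands for $o$. For odd $i$, draw the following arcs:
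\begin{itemize}
\item for each variable $x=x^i_{a,b}$, a \emph{variable arc} $(i,a-1,b-1)\to(i,a,b)$ of profit $1$ and capacity $\gamma_x$, and arcs $(i,a-1,b)\to(i,a,b)$ and $(i,a,b-1)\to(i,a,b)$ of profit $0$;
\item a \emph{toll arc} $(i,d_{i-1},d_i)\to o$ of profit $-r_i$;
\item if $i=N$ is a node, toll arcs $(N,d_{N-1},2\ell)\to o$ of profit $-(\ell+u_N)$, for $1\le\ell\le t$.
\end{itemize}
For even $i$, draw the same arcs with their directions reversed. Finally, for $i<N$ and $1\le\ell\le d_i$, join $(i,d_{i-1},\ell)$ and $(i+1,\ell,d_{i+1})$ by a toll arc of profit $-(\ell+u_i)$, directed from the matrix of odd index to that of even index. All arcs except the variable arcs have infinite capacity.

A \emph{circulation} $\varphi$ assigns to each arc a non-negative integer, not exceeding its capacity, so that inflow equals outflow at each vertex. Its profit $\sum_\varepsilon\varphi(\varepsilon)\prof(\varepsilon)$ is at most $\deg\mu$. Fix a circulation $\varphi$ of maximal profit $\Pi$.

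\textbf{Part 2: we have $\Pi\ge k$.} Form the residual graph. It contains each arc that is not filled to capacity, and the reverse, with negated profit, of each arc with $\varphi(\varepsilon)>0$. By maximality it has no directed cycle of positive profit. Let $\pi(v)$ be the largest profit of a possibly empty residual walk ending at $v$, and subtract a constant to make $\pi(o)=0$. For an arc $\varepsilon\colon v\to v'$ of the network, put $\delta(\varepsilon):=\pi(v')-\pi(v)$. Then
\begin{equation}\label{eq:slack}
\begin{aligned}
\delta(\varepsilon)&\ge\prof(\varepsilon)&&\text{if $\varepsilon$ is not filled to capacity},\\
\delta(\varepsilon)&\le\prof(\varepsilon)&&\text{if }\varphi(\varepsilon)>0.
\end{aligned}
\end{equation}
Set $\lambda_i(a,b):=(-1)^{i+1}\pi(i,a,b)$. The first inequality, applied to the arcs of infinite capacity, says exactly that $\lambda$ is a bounding function. As $\varphi$ is a circulation, $\sum_\varepsilon\varphi(\varepsilon)\delta(\varepsilon)=0$, and hence
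\[
\Pi=\sum_\varepsilon\varphi(\varepsilon)\big(\prof(\varepsilon)-\delta(\varepsilon)\big).
\]
By \eqref{eq:slack}, the arcs of infinite capacity contribute zero. The variable arc of $x=x^i_{a,b}$ has $\delta=\lambda_i(a,b)-\lambda_i(a-1,b-1)\ge0$. By \eqref{eq:slack} again, it contributes $\gamma_x$ if $\delta=0$, and zero otherwise. Therefore $\Pi=\sum_{x\notin F(\lambda)}\gamma_x$, and this is at least $k$ because $\mu\in M_k$.

\textbf{Part 3: factoring $\mu$.} Write $\varphi$ as a sum of simple directed cycles $C$, with repetitions allowed. Let $\Pi_C$ be the profit of $C$, and $\mu_C$ the product of the variables whose variable arcs lie on $C$. Then $\sum_C\Pi_C=\Pi$, and $\prod_C\mu_C$ divides $\mu$.

Away from $o$, the arcs inside a matrix are monotone in $a+b$, and no arc leads from a matrix of even index to another matrix. So $C$ passes through $o$ and contains exactly one toll arc. The rest of $C$ consists of monotone paths, each within one matrix, joining $o$ to the ends of the toll arc. The variable arcs on such a path form a diagonal, lying weakly above and to the left of the corresponding end. According to the type of its toll arc, the variables of $C$ thus form one of the following:
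\begin{itemize}
\item a diagonal $D$ of $X_i$, with $\Pi_C=|D|-r_i$;
\item a diagonal $D$ in the first $\ell$ columns of $X_i$ and a diagonal $D'$ in the first $\ell$ rows of $X_{i+1}$, with $\Pi_C=|D|+|D'|-\ell-u_i$;
\item a diagonal $D$ in the first $2\ell$ columns of $X_N$, with $\Pi_C=|D|-\ell-u_N$.
\end{itemize}
In each case $\mu_C\in\ini(J_{\Pi_C})$ by Lemma \ref{lem:lift}. Multiplying, we get $\mu\in\ini(J_\Pi)\subseteq\ini(J_k)$.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:powers}
Over any field and for any rank data, the ideal $\fa$ is radical and $\ini(\fa)$ is squarefree. For all $k\ge1$,
\[
\fa^{(k)}=J_k\qquad\text{and}\qquad\ini(\fa^{(k)})=M_k=\ini(\fa)^{(k)}.
\]
In particular, $\calR^S(\fa)$ and $G^S(\fa)$ are finitely generated $\KK$-algebras.
\end{thm}

\begin{proof}
Let $\fb=\sqrt\fa$. Lemma \ref{lem:easy}, Corollary \ref{cor:upper}, and Lemma \ref{lem:flow} give
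\[
\ini(J_k)\subseteq\ini(\fb^{(k)})\subseteq M_k\subseteq\ini(J_k).
\]
The nested ideals $J_k\subseteq\fb^{(k)}$ have the same initial ideal, so they are equal. For $k=1$, this says that $\fa=\fb$ and $\ini(\fa)=M_1$.
\end{proof}

Since $\fa$ and $\ini(\fa)$ have the same height, it follows that
\begin{equation}\label{eq:height}
\text{every face misses at least $\height\fa$ variables.}
\end{equation}

The next corollary includes the nullcone ideal $I_t(Y)+I_t(Z)+(YZ)$ of $\SL_t$, studied recently in \cite{BMM}.

\begin{cor}\label{cor:nullcones}
With the notation of the introduction:
\begin{enumerate}[\quad\rm(1)]
\item If $\fa$ is $\fP(Y)$, $(YZ)$, or $I_t(Y)+I_t(Z)+(YZ)$, then $\fa^{(k)}=\fa^k$ for all $k\ge1$.
\item We have $\fp_{r,s}^{(k)}=\sum I_{r+1}(Y)^{(a)}I_{s+1}(Z)^{(b)}(YZ)^c$, summed over $a,b,c\ge0$ with $a+b+c=k$.
\end{enumerate}
\end{cor}

\begin{proof}
For $\fP(Y)$, take the symplectic case with $N=1$, $X_1=Y^\tr$, $r_1=2t$, and $u_1=0$. For the other two ideals in (1), take the linear case with $(X_1,X_2)=(Y,Z)$ and $u_1=0$, and with $r_1=r_2=t$ or $r_1=r_2=t-1$. In each case $I_{r_i+j}(X_i)=0$ for $j\ge2$, and $P_{1,j}\subseteq P_{1,1}^j$. So $J_k=\fa^k$. For (2), take $(r_1,r_2,u_1)=(r,s,0)$, and apply the theorem also to $I_{r+1}(Y)$ and $I_{s+1}(Z)$.
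\end{proof}

\begin{rmk}
Lemma \ref{lem:flow} depends on adjacent matrices having indices of opposite parity. The description of the symbolic powers can fail if the chain is closed into a cycle of odd length. For three $1\times1$ matrices and $\fa=(xy,yz,zx)$, the element $xyz$ lies in $\fa^{(2)}$ but not in $\fa^2$.
\end{rmk}

\section{The symbolic blowup algebras are strongly $F$-regular}\label{sec:Freg}

\subsection{Generalities}
We call rank data \emph{admissible} if
\[
r_i\le\min(d_{i-1},d_i)\ \text{ for all }i,\qquad r_i+r_{i+1}-d_i\le u_i\le\min(r_i,r_{i+1})\ \text{ for }i<N,
\]
and, in the symplectic case, $r_N-t\le u_N\le r_N/2$.

\begin{lem}\label{lem:prime}
Let $\KK$ be any field.
\begin{enumerate}[\quad\rm(1)]
\item For admissible rank data, $\fa$ is prime. If $c$ lies in all the ideals $I_{r_i}(X_i)$ and $P_{i,u_i}$, then $(S/\fa)_c$ is regular.
\item For arbitrary rank data, each minimal prime of $\fa$ is the ideal of some admissible rank data.
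\end{enumerate}
\end{lem}

\begin{proof}
All the assertions descend along field extensions, so assume that $\KK$ is algebraically closed. The ideals are radical by Theorem \ref{thm:powers}, so we may argue with their zero sets.

Let $V$ be the zero set of $\fa$ for admissible data. Consider the tuples of matrices $A_i$ and $B_i$, of sizes $d_{i-1}\times r_i$ and $r_i\times d_i$, such that $\rank(B_iA_{i+1})\le u_i$ for $i<N$ and, in the symplectic case, $\rank(B_N\Omega B_N^\tr)\le2u_N$. The map $X_i=A_iB_i$ takes these tuples onto $V$: factor each $X_i$ through its image and pad the factors with zeros. The conditions at different nodes involve different matrices. So $V$ is irreducible if each condition defines an irreducible set.

As $\dim\ker B_i\ge d_i-r_i\ge r_{i+1}-u_i$, the condition at $i<N$ holds exactly when $A_{i+1}W\subseteq W'\subseteq\ker B_i$ for some subspaces $W$ and $W'$ of dimension $r_{i+1}-u_i$. The condition at $N$ holds exactly when $B_N^\tr W\subseteq W'$ for some subspace $W$ of dimension $r_N-u_N$ and some Lagrangian subspace $W'$. Each set is thus the image of a vector bundle over the irreducible variety of pairs $(W,W')$. Hence $\fa$ is prime.

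The tuples with $\rank X_i=r_i$ for all $i$ form a bundle, with fiber $\prod\GL_{r_i}$, over the product of the Grassmannians of their row and column spaces. The locus where equality holds in every rank condition is the preimage of a single orbit of $\prod\GL_{d_i}$. In the symplectic case, one replaces the last factor by $\Sp_{2t}$ and uses Witt's theorem. This locus is therefore smooth, and it contains $\{v\in V\mid c(v)\ne0\}$ as an open subset. This proves (1).

The actual ranks of any tuple of matrices give admissible data. This follows from Sylvester's rank inequality, and from the fact that isotropic subspaces of $\KK^{2t}$ have dimension at most $t$. So the zero set of any $\fa$ is a finite union of zero sets for admissible data, which gives (2).
\end{proof}

For admissible data and $0\le\ell\le d_i$, define
\[
\phi_i(\ell):=\begin{cases}
\min\{\ell,\ r_i,\ \ell+u_i-\min(\ell,r_{i+1})\}&\text{if }i<N,\\
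\min\{\ell,\ r_N\}&\text{if $i=N$, in the linear case},\\
\min\{\ell,\ r_N,\ \lceil\ell/2\rceil+u_N\}&\text{if $i=N$, in the symplectic case}.
\end{cases}
\]
The function $\phi_i$ grows from $\phi_i(0)=0$ to $\phi_i(d_i)=r_i$ in steps of $0$ or $1$.

\subsection{Constructing the splitting}
As in \cite[\S5]{PTW}, we look for a single polynomial that serves all rank data at once.

\begin{lem}\label{lem:f}
There is a homogeneous polynomial $f$ with lead term $\bx$ such that $f\in\fp^{(\height\fp)}$ whenever $\fp$ is the ideal of admissible rank data.
\end{lem}

\begin{proof}
Let $E_i(a,b)$ be the diagonal $\{x^i_{a-j,b-j}\mid0\le j<\min(a,b)\}$. Those with $a=d_{i-1}$ or $b=d_i$ partition the entries of $X_i$. Group them into the following blocks:
\begin{enumerate}[\quad\rm(a)]
\item $E_i(d_{i-1},\ell)\cup E_{i+1}(\ell,d_{i+1})$, for $i<N$ and $1\le\ell<d_i$;
\item in the symplectic case, $E_N(d_{N-1},\ell)$ for $1\le\ell<2t$;
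\item each remaining diagonal by itself.
\end{enumerate}
To each block $E$, attach the polynomial $f_E$ with lead term $\bx_E$ given by Lemma \ref{lem:lift}. We use part (2) for type (a), part (3) with $\lceil\ell/2\rceil$ in place of $\ell$ for type (b), and part (1) for type (c). Set $f:=\prod_Ef_E$. It has lead term $\bx$, and does not depend on the rank data.

Now fix admissible data with ideal $\fp$. Then $\lambda_i(a,b):=\min(a,\phi_i(b))$ is a bounding function, with
\[
\lambda_i(d_{i-1},\ell)=\phi_i(\ell)\qquad\text{and}\qquad\lambda_i(\ell,d_i)=\min(\ell,r_i).
\]
It grows along $E_i(a,b)$ in steps of $0$ or $1$, so exactly $\lambda_i(a,b)$ elements of $E_i(a,b)$ lie in $F(\lambda)$. Let $n_E$ be the number of variables of the block $E$ outside $F(\lambda)$, and write $z_+=\max(z,0)$.

For a block of type (a), let $a=\min(d_{i-1},\ell)$ and $b=\min(\ell,d_{i+1})$ be the sizes of the two diagonals. Then $\min(\ell,r_i)=\min(a,r_i)$ and $\min(\ell,r_{i+1})=\min(b,r_{i+1})$, so
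\[
n_E=a+b-\phi_i(\ell)-\min(\ell,r_{i+1})=\max\{(a-r_i)_++(b-r_{i+1})_+,\ a+b-\ell-u_i\}.
\]
In the same way, a block of type (b) and size $a$ has $n_E=\max\{(a-r_N)_+,\ a-\lceil\ell/2\rceil-u_N\}$, and a block of type (c) and size $a$ in $X_i$ has $n_E=(a-r_i)_+$. In all three cases $f_E\in J_{n_E}$ by Lemma \ref{lem:lift}. Since $\sum_En_E\ge\height\fp$ by \eqref{eq:height}, we conclude that $f\in\fp^{(\height\fp)}$.
\end{proof}

\subsection{The splitting prime}
The lead term of $f$ involves every variable, so $f$ cannot give a splitting along the singular locus. For that we use all the symbolic powers. In this subsection, $\KK$ is $F$-finite of characteristic $p$, and $\fp$ is the ideal of admissible rank data, of height $h$. Set
\[
\fq:=\bigcap_{q=p^e}\big(\fm^{[q]}:\fp^{(h(q-1))}\big).
\]
This is a version of the splitting prime of Aberbach and Enescu \cite{AE}. It is preserved by each permutation of the variables that preserves $\fp$. It is homogeneous for each $\ZZ$-grading in which the variables and $\fp$ are homogeneous.

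\begin{lem}\label{lem:q}
The ideal $\fq$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item If $g\in\fp^{(h(q-1))}$, then $\Phi^e(g\fq)\subseteq\fq$.
\item It is a prime ideal.
\item Let $F$ be a set of variables, and $x$ a variable such that $F'\cup\{x\}$ is a face for every face $F'\supseteq F$. If $x\,\bx_F\in\ini(\fq)$, then $\bx_F\in\ini(\fq)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c\in\fq$, $q'=p^{e'}$, and $g'\in\fp^{(h(q'-1))}$. Since $(g')^qg\in\fp^{(h(qq'-1))}$, we have
\[
\Phi^{e'}\big(g'\,\Phi^e(gc)\big)=\Phi^{e+e'}\big((g')^qgc\big)\in\fm.
\]
As $g'$ ranges over an ideal, it follows that $g'\Phi^e(gc)\in\fm^{[q']}$. This proves (1).

The ideal $\fq$ is proper, because $f^{p-1}\notin\fm^{[p]}$ for $f$ as in Lemma \ref{lem:f}. Suppose that $cc'\in\fq$ and $c\notin\fq$. Choose $e$ and $g\in\fp^{(h(q-1))}$ with $v:=\Phi^e(gc)\notin\fm$. By (1), $vc'=\Phi^e(gc\,(c')^q)$ lies in $\fq$. Since $v$ is a unit modulo every Frobenius power of $\fm$, we get $c'\in\fq$. This proves (2).

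For (3), consider the monomial $\mu:=(\bx\,\bx_F)^{p-1}/x$, and let $F'$ be a maximal face. If $x\in F'$, then $\mu$ has degree at least $h(p-1)$ in the variables outside $F'$, by \eqref{eq:height}. If $x\notin F'$, then $F\not\subseteq F'$, so this degree is at least $h(p-1)+(p-1)-1\ge h(p-1)$. Thus $\mu\in M_{h(p-1)}$. By Theorem \ref{thm:powers}, $\mu$ is the lead term of some $g\in\fp^{(h(p-1))}$. If $c\in\fq$ has lead term $x\,\bx_F$, then $gc$ has lead term $\bx^{p-1}\bx_F^p$. Hence $\Phi(gc)\in\fq$ has lead term $\bx_F$.
\end{proof}

\begin{lem}\label{lem:avoid}
The ideal $\fq$ contains none of the ideals $I_{r_i}(X_i)$ and $P_{i,u_i}$.
\end{lem}

\begin{proof}
For $1\le j\le r_i$, let $\kappa(i,j)$ be the least $\ell$ with $\phi_i(\ell)=j$. Consider the diagonals
\[
D_i:=\{x^i_{j,\kappa(i,j)}\mid 1\le j\le r_i\}.
\]
We claim that $\mu:=\bx_{D_1}\cdots\bx_{D_N}$ is not in $\ini(\fq)$.

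The claim implies the lemma. Indeed, $\mu\in\ini(I_{r_i}(X_i))$ for each $i$. For $i<N$, we have $\kappa(i,j)=j$ when $j\le u_i$. So Lemma \ref{lem:lift}(2), applied with $\ell=u_i$ to the first $u_i$ elements of $D_i$ and of $D_{i+1}$, gives $\mu\in\ini(P_{i,u_i})$. In the symplectic case, $\kappa(N,j)=j$ when $j\le2u_N$, and Lemma \ref{lem:lift}(3) gives $\mu\in\ini(P_{N,u_N})$. When $u_i=0$, these memberships are trivial.

To prove the claim, start from $1\notin\ini(\fq)$ and adjoin the variables one at a time: first those of $D_N$, then those of $D_{N-1}$, and so on, each diagonal from top to bottom. Suppose that $\bx_F\notin\ini(\fq)$, where $F$ consists of $D_{i+1},\dots,D_N$ and the first $j-1$ elements of $D_i$, with $j\le r_i$. Write $\kappa=\kappa(i,j)$ and $d=d_{i-1}$.

\textbf{Part 1.} We first adjoin the variable $x:=x^i_{d,\kappa}$ from the last row. Let $F'\supseteq F$ be a face; we check that $F'\cup\{x\}$ is a face. If $i<N$, then $D_{i+1}\subseteq F'$ forces $\lambda^{F'}_{i+1}(\ell,d_{i+1})=\min(\ell,r_{i+1})$. Hence in all cases, for both $F'$ and $F'\cup\{x\}$, condition \eqref{eq:H1} for $X_i$ and the conditions at the node $i$, if it is one, together amount to
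\[
\lambda_i(d,\ell)\le\phi_i(\ell)\qquad\text{for all }\ell.
\]
A diagonal in $F'\cup\{x\}$ that contains $x$ must end at $x$, so its size is at most $\phi_i(\kappa-1)+1=\phi_i(\kappa)$. These inequalities are therefore preserved.

If $i>1$, we must also check \eqref{eq:H2} at the node $i-1$. For $\ell<d$, it is unaffected by $x$. For $\ell=d$, it follows from \eqref{eq:H1}, since $r_{i-1}+r_i\le d+u_{i-1}$. Thus $F'\cup\{x\}$ is a face, and Lemma \ref{lem:q}(3) gives $x\,\bx_F\notin\ini(\fq)$.

\textbf{Part 2.} We now move $x$ to row $j$. Suppose that some $c\in\fq$ has initial monomial $x^i_{j,\kappa}\bx_F$. The ideal $\fp$ is homogeneous in the entries of each matrix. For each $a$, it is also homogeneous for the grading in which row $a$ of $X_i$ has degree $1$, column $a$ of $X_{i-1}$ (if $i>1$) has degree $-1$, and the other variables have degree $0$. Passing to a homogeneous component, we may assume that $c$ involves only $X_{i+1},\dots,X_N$ and the first $j$ rows of $X_i$.

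Interchange the rows $j$ and $d$ of $X_i$ and, if $i>1$, the columns $j$ and $d$ of $X_{i-1}$. This permutation preserves $\fp$, and hence $\fq$. It also preserves the relative order of the variables that occur in $c$. So it carries $c$ to an element of $\fq$ with initial monomial $x\,\bx_F$, contrary to Part 1. This completes the induction.
\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:Freg}
Let $\fa$ be the ideal of arbitrary rank data. Suppose that $\KK$ is $F$-finite of characteristic $p>0$.
\begin{enumerate}[\quad\rm(1)]
\item There is a Frobenius splitting $\theta$ of $S$, independent of the rank data, such that $\theta(\fa^{(j)})\subseteq\fa^{(\lceil j/p\rceil)}$ for all $j$. The algebra $G^S(\fa)$ is $F$-pure.
\item The algebra $\calR^S(\fa)$ is strongly $F$-regular.
\item The algebra $G^S(\fa)$ is strongly $F$-regular if and only if $\fa$ is prime. In that case $G^S(\fa)$ is Gorenstein, and $S/\fa$ is strongly $F$-regular.
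\end{enumerate}
If instead $\KK$ has characteristic zero, then $\calR^S(\fa)$ has rational singularities; when $\fa$ is prime, $G^S(\fa)$ is Gorenstein with rational singularities.
\end{thm}

\begin{proof}
Take $f$ as in Lemma \ref{lem:f}, and set $\theta(a):=\Phi(f^{p-1}a)$. Since $f$ is homogeneous with lead term $\bx$, we have $\theta(1)=1$. By Lemmas \ref{lem:prime}(2) and \ref{lem:f}, we may apply Lemma \ref{lem:pigeon} with $g=f^{p-1}$ at each minimal prime of $\fa$. This gives the containments in (1). So $\theta$ induces maps $\fa^{(pk)}/\fa^{(pk+1)}\to\fa^{(k)}/\fa^{(k+1)}$. Extended by zero in the degrees not divisible by $p$, they form a Frobenius splitting of $G^S(\fa)$.

For (2), consider the extended algebra $\calE:=\bigoplus_{k\in\ZZ}\fa^{(k)}T^k$. It is a finitely generated domain by Theorem \ref{thm:powers}. Define a $p^{-1}$-linear map on $S[T,T^{-1}]$ by
\[
aT^j\longmapsto\begin{cases}\theta(a)\,T^{k}&\text{if }j=pk-1,\\ 0&\text{if }j\not\equiv-1\pmod p.\end{cases}
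\]
It sends $T^{-1}$ to $1$, and it preserves $\calE$ because $\lceil(pk-1)/p\rceil=k$. Inverting $T^{-1}$ in $\calE$ gives the regular ring $S[T,T^{-1}]$. By Theorem \ref{thm:HH}, $\calE$ is strongly $F$-regular, and hence so is the polynomial ring $\calE[z]$. Give $z$ the degree $-1$. The degree zero part of $\calE[z]$ is a direct summand isomorphic to $\calR^S(\fa)$, which proves (2).

For (3), if $G^S(\fa)$ is strongly $F$-regular, then so is its direct summand $S/\fa$. A normal standard graded ring is a domain, so $\fa$ is prime.

Conversely, let $\fa=\fp$ be prime, of height $h$. By Lemma \ref{lem:prime}(2), we may assume that the rank data are admissible. The ring $G:=G^S(\fp)$ is a domain, since it embeds in the associated graded ring of the regular local ring $S_\fp$. By Lemma \ref{lem:avoid}, each of the ideals $I_{r_i}(X_i)$ and $P_{i,u_i}$ has a homogeneous element outside $\fq$. Let $c$ be the product of these elements. As $\fq$ is prime, $c\notin\fq$. So there are $q=p^e$ and $g\in\fp^{(h(q-1))}$ with $\Phi^e(gc)=1$. By Lemma \ref{lem:pigeon}, the map $a\mapsto\Phi^e(ga)$ induces maps $G_{qk}\to G_k$. Extended by zero in the other degrees, they form a $q^{-1}$-linear map of $G$ that sends the class of $c$ in $G_0$ to $1$.

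The ring $(S/\fp)_c$ is regular by Lemma \ref{lem:prime}(1). Hence $\fp S_c$ is locally generated by a regular sequence, its symbolic and ordinary powers agree, and $G_c$ is locally a polynomial ring over $(S/\fp)_c$. Thus $G_c$ is regular, and $G$ is strongly $F$-regular by Theorem \ref{thm:HH}.

Since $G=\calE/T^{-1}\calE$ is a domain and $S[T,T^{-1}]$ is factorial, $\calE$ is factorial by Nagata's criterion. It is also Cohen--Macaulay, and therefore Gorenstein by Murthy's theorem \cite[Corollary 3.3.19]{BH}. Hence $G$ is Gorenstein.

Finally, consider characteristic zero. The generators of the $J_k$ define ideals $J_{k,\ZZ}$ of $S_\ZZ:=\ZZ[X_1,\dots,X_N]$. By Theorem \ref{thm:powers}, the Hilbert function of $(S_\ZZ/J_{k,\ZZ})\otimes\KK$ is the same for every field $\KK$, so $S_\ZZ/J_{k,\ZZ}$ is a free abelian group. It follows that $\calR^S(\fa)$, $\calE$, and $G^S(\fa)$ arise, over every field, by base change from finitely generated flat $\ZZ$-algebras. Admissibility does not depend on the field. An algebra whose reductions modulo almost all primes are $F$-rational, in particular one whose reductions are strongly $F$-regular, has rational singularities \cite[Theorem 4.3]{Sm}. This applies to $\calR^S(\fa)$ and $\calE$, and to $G^S(\fa)$ when $\fa$ is prime. In particular $\calE$ is Cohen--Macaulay, and the Gorenstein property follows as before.
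\end{proof}

Our network accounts for products of two adjacent matrices only. Also, the proof of Lemma \ref{lem:point} uses that every vector is isotropic for a symplectic form. We therefore leave two cases open.

\begin{que}
Is the symbolic Rees algebra Noetherian and strongly $F$-regular for the ideal of every type A quiver locus, where the ranks of longer products are also bounded? Does the same hold for the reduced natural nullcone of the orthogonal group?
\end{que}

\end{document}
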